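\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\se}[1]{\section{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill\rule{2.1mm}{2.1mm}\medskip}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{{\bf Generalized special Lagrangian tori in toric Calabi-Yau hypersurfaces:}\\
{\Large {\bf A short construction of the smooth fibres}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ruan's theorem that a Calabi-Yau hypersurface in a toric variety, close to the large complex limit, is fibred by generalized special Lagrangian tori away from an arbitrarily small neighborhood of the singular locus.
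\end{abstract}

\se{Introduction}
The subject of this paper is the main theorem of Ruan's paper \cite{R3}, which completes the construction of smooth fibres begun in \cite{R1,R2}. We prove it by one local construction that works in the same way over every face of the moment polytope.

Let $P_\Delta$ be a compact simplicial toric variety of dimension $n+1$. Let $\omega$ be any toric K\"ahler form on it, smooth in the orbifold sense, with moment map $\mu:P_\Delta\to\Delta\subset M_{\mathbb R}$. Denote by $s_o$ the anti-canonical section whose divisor is the toric boundary, fix any anti-canonical section $s$, and put
\[
X_t=\{s_o+ts=0\},\qquad \tilde\Gamma=\mu\big(X_t\cap {\rm Sing}(X_0)\big)\subset\partial\Delta\quad(t\neq0).
\]
The compact set $\tilde\Gamma$ does not depend on $t$. It is the singular locus of the Lagrangian fibration of \cite{R0}. The residue of $1/(s_o+ts)$ is a holomorphic volume form $\Omega_t$ on the smooth part of $X_t$. A submanifold of $X_t$ is {\bf generalized special Lagrangian} if it is Lagrangian for $\omega|_{X_t}$ and $\Omega_t$ has constant phase on it.

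Fix an open set $B\subset\partial\Delta$ with $\bar B\cap\tilde\Gamma=\emptyset$. Ruan's theorem \cite[theorem 9.1]{R3} says that, for small $t$, there is a generalized special Lagrangian torus fibration over $B$. It is theorem \ref{main} below.

Over compact subsets of the open facets this is a regular perturbation problem of McLean's type \cite{ML}, treated in \cite{G1,R1}. The difficulty lies near the smaller faces, where the circles of a fibre shrink at unrelated rates. In \cite{R3} the coordinates are split into a small group and a large group. For each splitting, exact solutions are found for a modified hypersurface and a modified K\"ahler form. They are carried to $X_t$ by a Hamiltonian-gradient flow, which is controlled by a calculus of ``T-bounded'' matrices. The different splittings are then compared in H\"older norms, and a separate fibration over the facets is glued in from \cite{R2}. We know of no other proof. The later results of \cite{Z} and those surveyed in \cite{Li} concern Ricci-flat metrics, and the tori of \cite{BP} are asymptotically special for a modified K\"ahler form.

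Our proof stays on $X_t$ and uses none of these steps. If $\mu_0,\dots,\mu_n$ are the components of $\mu$ at a vertex, we start from the level sets of the functions $\mu_j-\mu_0$ on $X_t$ itself. They are in general neither Lagrangian nor special. But one differentiation of the equation of $X_t$ shows that both errors are $O(|t|^{1/(n+1)})$, whatever the ratios of the circles are. An energy estimate then corrects them. The fibre over $b\in\partial\Delta$ is singled out by the exactness of the $1$-form $\langle\mu-b,d\theta\rangle$. This condition involves no chart, so the maximum principle glues the local fibrations.

Several ingredients come from earlier work. Level sets of moment map differences occur in \cite{HL,G2,Gr} and in the local model of \cite{R1}. From \cite{R1,R2,R3} we take the ideas of eliminating the smallest coordinate, giving each circle its own weight, finding Darboux coordinates by Moser's method \cite{Mo}, and gluing by uniqueness. In particular, (\ref{scale}) is a variant of the equation for $\check\eta$ in \cite[section 2]{R3}, and (\ref{poin}) is the Sobolev form of an inequality in \cite{R2}. The use of the maximum principle for uniqueness goes back to Thomas and Yau \cite[section 4]{TY}. No result of these papers is assumed. Besides textbook analysis, we use only the Guillemin--Abreu description of toric metrics.

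The plan is the following. Section 2 introduces rescaled coordinates on $X_t$, and section 3 computes $\omega$ and $\Omega_t$ in them. Section 4 contains the linear estimate. We construct the local fibration in section 5, prove uniqueness in section 6, and deduce the theorem in section 7.

\medskip
{\bf Remark on notations:} The index $i$ refers to facets of $\Delta$, while $j,k,l$ run from $1$ to $n$. The vectors $Y,y,c\in\mathbb R^n$ are measured in the maximum norm. The positive constants $C,r,r_1,r_2,\dots$ depend only on $P_\Delta,\omega,s,B$, and $C$ and $r$ may change from one statement to the next. We write $A\sim A'$ for $C^{-1}A\le A'\le CA$. The parameter $t\neq0$ is taken small after the constants have been chosen, and $\epsilon=|t|^{1/(n+1)}$.

\se{Scales and coordinates}
Write $\Delta=\{\ell_i\ge0,\ 0\le i\le N\}$, where the linear part of $\ell_i$ is the primitive inward normal of a facet. We identify $b\in M_{\mathbb R}$ with the vector of numbers $b_i=\ell_i(b)$, and put $\mu_i=\ell_i\circ\mu$.

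Given a vertex, number the facets through it $0,\dots,n$ and call the others {\bf far}. The affine chart at the vertex is $\mathbb C^{n+1}/\Pi$ for a finite diagonal group $\Pi$. As the normals are primitive, no non-trivial element of $\Pi$ acts on one coordinate only. We compute on $\mathbb C^{n+1}$, where $X_t$ has an equation $z_0\cdots z_n=tp(z)$ with $p$ holomorphic. Let $\theta_i=\arg z_i$. By \cite{Gu} and \cite[theorem 2]{A},
\[
\omega=\sum_{i=0}^n d\mu_i\wedge d\theta_i,\qquad \log|z_i|=\frac{\partial G}{\partial\mu_i},\qquad G-\frac12\sum_{i=0}^N\ell_i\log\ell_i\in C^\infty(\Delta).
\]
Hence $z_i=w_ie^{g_i(\mu)}$, where $w_i=\sqrt{\mu_i}\,e^{\ii\theta_i}$ and $g_i$ is smooth away from the far facets. The smooth map $w\mapsto z$ is symplectic, so the $w_i$ are smooth coordinates. In them $X_t$ is given by
\begin{equation}\label{eq}
w_0\cdots w_n=tP(w),\qquad P=p\,e^{-(g_0+\cdots+g_n)}.
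\end{equation}
For $b\in\partial\Delta$ consider the primitive of $\omega$
\[
\lambda_b=\sum_{i=0}^n(\mu_i-b_i)\,d\theta_i .
\]
It is the pairing of $\mu-b$ with the angular form of the big torus, so it does not depend on the vertex. It extends smoothly across $\{w_i=0\}$ when $b_i=0$.

Choose $d_0>0$ so that, for every point of $\Delta$, some vertex has all its far $\ell_i\ge2d_0$ at that point. For a given vertex, let $\Delta'\subset\Delta$ be the compact set where all far $\ell_i\geq d_0$. Over $\Delta'$ the derivatives of $P$ and $g_i$ are bounded, and the K\"ahler metric is equivalent to $\sum|dw_i|^2$. In particular (\ref{eq}) gives
\begin{equation}\label{min}
\min_i\mu_i\le C\epsilon^2\quad\mbox{on } X_t .
\end{equation}

Let $b=(b_0,\dots,b_N)$ be any vector whose smallest entry is $0$. Points of $\partial\Delta$ are such vectors, and so are the values of
\[
\hat\mu=\big(\mu_i-\min_{i'}\mu_{i'}\big)_{0\le i\le N}.
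\]
Define the {\bf scales} $\delta>0$ and $\nu_i$ of $b$, and a norm on $\mathbb R^{N+1}$, by
\begin{equation}\label{scale}
\prod_{i=0}^N(b_i+\delta^2)=|t|^2,\qquad \nu_i=\sqrt{b_i+\delta^2},\qquad \|\beta\|_b=\max_i\frac{|\beta_i|}{\nu_i^2}.
\end{equation}

\begin{lm}\label{comp}
If $b,b'$ are two such vectors and $\|b'-b\|_b\le\frac12$, then their scales satisfy $\nu_i'\sim\nu_i$.
\end{lm}
\begin{pf}
We have $b_i'+\delta^2\sim\nu_i^2$. So $H(x)=\prod(b_i'+x)$ satisfies $H(\delta^2)\sim|t|^2=H(\delta'^2)$. Some $b_i'$ vanishes, so $H(x)/x$ is increasing for $x>0$. Therefore $\delta'\sim\delta$.
\end{pf}

From now until the end of section 6 we fix $b\in\bar B$. All estimates will be uniform in $b$. Choose a vertex for which all far $b_i\ge 2d_0$, and number the facets through it so that $b_0=0$. Then $\nu_0=\delta\le\nu_j\le C$, and $\nu_i\sim1$ for far $i$. Thus $\tau=t/(\nu_0\cdots\nu_n)$ satisfies $|\tau|\sim1$, and $\delta\le C\epsilon$. Put
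\[
\kappa_j=\frac{\delta}{\nu_j},\qquad u=\frac{w_0}{\delta},\qquad \rho_j=\frac{|w_j|}{\nu_j},\qquad Y_j=\frac{\mu_j-\mu_0-b_j}{\nu_j^2},
\]
and $\theta=(\theta_1,\dots,\theta_n)\in T^n$. The symbol $\cO$ denotes the class of functions of $(\theta,Y)$ whose derivatives of each order $\geq 0$ are bounded independently of $b$ and $t$. It also stands for an unspecified member of this class.

\begin{lm}\label{chart}
There is $r_1\in(0,\frac12)$ such that $(\theta,Y)$ maps
\[
W=\{w\in X_t:\ \mu\in\Delta',\ |Y|<r_1\}\subset\mathbb C^{n+1}
\]
diffeomorphically onto $T^n\times\{|Y|<r_1\}$, and $u,\rho_j,\rho_j^{-1}\in\cO$. If some $\kappa_j\ge\frac12$, then also $P^{-1}\in\cO$.
\end{lm}
\begin{pf}
There are finitely many vertices and numberings, so we may fix them. Equation (\ref{eq}) becomes
\begin{equation}\label{ueq}
\begin{gathered}
u\prod_j\rho_je^{\ii\theta_j}=\tau P\big(\delta u,\nu_1\rho_1e^{\ii\theta_1},\dots,\nu_n\rho_ne^{\ii\theta_n}\big),\\
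\rho_j^2=Y_j+1-\kappa_j^2+\kappa_j^2|u|^2 .
\end{gathered}
\end{equation}
We view it as an equation for $u$, depending on $(\theta,Y)$ and on the parameters $(b,\delta,\nu,\kappa,\tau)$. For $|Y|\le\frac12$ its solutions over $\Delta'$ are uniformly bounded, because $|u|\ge1$ implies $\rho_j^2\ge\frac12$. The parameters that occur for $0<|t|\le1$ form a set with compact closure.

Take a point of this closure with $\delta=0$, and let $Y=0$. Then $\nu_j^2=b_j$ and $\kappa_jb_j=0$. So the argument of $P$ lies on the orbit $\mu^{-1}(b)$ and does not depend on $u$. If all $\kappa_j$ vanish, then $\rho_j=1$ and the equation is linear. If some $\kappa_j>0$, then $b_0=b_j=0$ and the orbit lies in ${\rm Sing}(X_0)$. Since $b\notin\tilde\Gamma$, the right side is then non-zero. Up to a rotation, the left side is a radial map of $u$, whose modulus increases from $0$ to $\infty$ with positive derivative for $u\ne0$. In both cases there is exactly one solution, it is non-degenerate, and all $\rho_j$ are positive at it.

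Apply the implicit function theorem at these solutions, treating the parameters as free variables, and pass to a finite subcover. For small $|Y|$ and $\delta$ we obtain a smooth solution with the stated bounds. It is the only one. Indeed, a sequence of other solutions with $(Y,\delta)\to0$ would subconverge to one of the solutions just found, contradicting local uniqueness. Finally $|\mu-b|\le C(|Y|+\delta^2)$, so the solution lies over the interior of $\Delta'$ relative to $\Delta$.
\end{pf}

The group $\Pi$ acts freely on $W$, by translations of $\theta$. Hence $W/\Pi$ is a manifold, open in $X_t\subset P_\Delta$.

\se{The symplectic neighborhood}
On $W$ put
\[
e_j=\nu_j\,d\theta_j,\qquad f_j=\nu_j\,dY_j,\qquad D_j=\nu_j^{-1}\frac{\partial}{\partial\theta_j},
\]
and let $\cM$ be the class of $1$-forms $\sum(\cO e_j+\cO f_j)$. Since $\delta\le\nu_j$ for all $j$,
\begin{equation}\label{rule}
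\delta\,d\cO\subset\cM .
\end{equation}
The last assertion of the next lemma is the estimate on which the paper rests.

\begin{lm}\label{key}
We have $dw_i\in\cM$ for $0\le i\le n$, and the metric of $W$ is uniformly equivalent to $\sum(e_j^2+f_j^2)$. Moreover $D_k\mu_0\in\delta^2\cO$.
\end{lm}
\begin{pf}
By (\ref{rule}), both $dw_0=\delta\,du$ and $\nu_j\,d(\rho_j^2)=f_j+\kappa_j\delta\,d|u|^2$ lie in $\cM$. Hence so does $dw_j=e^{\ii\theta_j}(\nu_j\,d\rho_j+\ii\rho_je_j)$. Conversely, $e_j$ and $f_j=(d\mu_j-d\mu_0)/\nu_j$ have bounded length, because $|w_j|\sim\nu_j$ and $|w_0|\le C\nu_j$. This proves the first two assertions.

It follows that $dP\in\cM$, so $D_kP\in\cO$. Applying $D_k$ to $|u|^2\prod\rho_j^2=|\tau P|^2$ and using (\ref{ueq}), we get
\[
\Big(\prod_j\rho_j^2\Big)\Big(1+|u|^2\sum_j\kappa_j^2\rho_j^{-2}\Big)D_k|u|^2=D_k|\tau P|^2\in\cO .
\]
So $D_k|u|^2\in\cO$, and $\mu_0=\delta^2|u|^2$.
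\end{pf}

\begin{lm}\label{forms}
There are $\gamma\in\cM$, a constant $K\neq0$ depending on $b$ and $t$, and a real matrix $a(\theta,Y)$ such that on $W$
\[
\lambda_b=\sum_j\nu_j^2Y_j\,d\theta_j+\delta^2\gamma,\qquad
\Omega_t=K(1+\delta\cO)\bigwedge_j\Big(e_j-\ii\sum_ka_{jk}f_k+\delta\cM\Big),
\]
\begin{equation}\label{coef}
a_{jk}\in\cO,\qquad D_la_{jk}\in\kappa_j\kappa_k\cO,\qquad \langle a\zeta,\zeta\rangle\ge C^{-1}|\zeta|^2\quad(\zeta\in\mathbb R^n).
\end{equation}
\end{lm}
\begin{pf}
By (\ref{eq}), $d\theta_0=d\arg P-\sum d\theta_j$. This gives the first formula with
\[
\gamma=|u|^2\,d\arg P=|\tau|^2\,{\rm Im}(\bar P\,dP)\prod_j\rho_j^{-2}\in\cM .
\]
With the second expression for $\gamma$ the formula also holds at the zeros of $P$, where $w_0$ and $\mu_0\,d\theta_0={\rm Im}(\bar w_0\,dw_0)$ vanish.

Let $\xi_j=\log|z_j|=\frac12\log\mu_j+g_j(\mu)$. By lemma \ref{key}, $\nu_j\,d\xi_j\in\cM$. Let $a_{jk}=\nu_j\nu_k^{-1}\partial\xi_j/\partial Y_k\in\cO$ be the coefficient of $f_k$ in it. Since $D_l\mu_i=D_l\mu_0$ for all $i\le n$,
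\[
D_l\xi_j=\Big(\frac1{2\mu_j}+\sum_{i=0}^n\frac{\partial g_j}{\partial\mu_i}\Big)D_l\mu_0\in\kappa_j^2\cO .
\]
Differentiating in $Y_k$ gives $D_la_{jk}\in\kappa_j\kappa_k\cO$. As $\nu_j\kappa_j^2\le\delta$, we also get $\nu_j\,d\xi_j=\sum_k a_{jk}f_k+\delta\cM$. Up to a constant factor,
\[
\Omega_t=\Big(1-\frac{t}{z_1\cdots z_n}\frac{\partial p}{\partial z_0}\Big)^{-1}\bigwedge_j\big(d\xi_j+\ii d\theta_j\big),
\]
and $t/(z_1\cdots z_n)\in\delta\cO$. This proves the second formula. It also shows that the $z_0$-derivative of the equation of $X_t$ has no zero on $W$.

By (\ref{rule}), $\omega=d\lambda_b$ differs from $\sum f_j\wedge e_j$ by a form with coefficients in $\delta\cO$ in the coframe $(e,f)$. Let $v$ be the tangent vector with $e(v)=0$ and $f(v)=\zeta$. Since $\log z_j$ is holomorphic, $d\theta_j(Jv)=d\xi_j(v)$, that is, $e(Jv)=a\zeta$. Hence
\[
|\zeta|^2\sim|v|^2=\omega(v,Jv)=\langle a\zeta,\zeta\rangle+O(\delta)|\zeta|^2,
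\]
which is the last part of (\ref{coef}).
\end{pf}

\begin{prop}\label{darboux}
There are a $\Pi$-invariant open set $W'\subset W$ containing $\{|Y|<r_1/4\}$ and a diffeomorphism $(x,y):W'\to T^n\times\{|y|<r_1/2\}$, under which $\Pi$ acts by translations of $x$, such that
\begin{gather}
\theta_j-x_j,\ Y_j-y_j\in\delta\cO,\qquad e_j-\nu_j\,dx_j,\ f_j-\nu_j\,dy_j\in\delta\cM,\label{change}\\
\lambda_b=\sum_j\nu_j^2y_j\,dx_j+\mbox{an exact form},\label{lam}\\
\Omega_t=K(1+\delta\cO)\bigwedge_j\Big(\nu_j\,dx_j-\ii\sum_ka_{jk}(x,y)\,\nu_k\,dy_k+\delta\cM\Big).\label{Om}
\end{gather}
Here $\cO$ and $\cM$ are defined with $(x,y)$ in place of $(\theta,Y)$.
\end{prop}
\begin{pf}
For $0\le\sigma\le1$ let $\lambda^\sigma=\sum\nu_j^2Y_j\,d\theta_j+\sigma\delta^2\gamma$. Like $\omega$, the form $d\lambda^\sigma$ equals $\sum f_j\wedge e_j$ up to coefficients in $\delta\cO$. So the equation $\imath(V_\sigma)d\lambda^\sigma=-\delta^2\gamma$ defines a $\Pi$-invariant vector field with
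\[
V_\sigma(\theta_j),\ V_\sigma(Y_j)\in\delta^2\nu_j^{-1}\cO\subset\delta\cO .
\]
Its flow $\phi_\sigma$ therefore exists on $\{|Y|<r_1/2\}$, has uniformly bounded derivatives, and covers $\{|Y|<r_1/4\}$. By Cartan's formula, $\frac{d}{d\sigma}\phi_\sigma^*\lambda^\sigma$ is exact. Thus $(x,y)=(\theta,Y)\circ\phi_1^{-1}$ satisfies (\ref{lam}).

Integrating $V_\sigma$ along the flow shows that $\theta_j-x_j$ and $Y_j-y_j$ lie in $\delta^2\nu_j^{-1}\cO$. With (\ref{rule}) this gives (\ref{change}). In particular $a(\theta,Y)=a(x,y)+\delta\cO$, and (\ref{Om}) follows from lemma \ref{forms}.
\end{pf}

\se{The linear estimate}
From here on, $D_j=\nu_j^{-1}\partial_j$ with $\partial_j=\partial/\partial x_j$. Let $\|\cdot\|_q$ be the ordinary $H^q$ norm on $T^n$, taken in the variables $x$ without weights. For a function $h$ on $T^n$ put
\[
(Sh)_j=\nu_j^{-2}\partial_jh,\qquad D^2h=(D_jD_kh),\qquad \cL h=\sum_{j,k}D_j\big(a_{jk}(x,0)D_kh\big).
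\]
Every integer $m$ satisfies $|m|\le m^2$, so Fourier series give
\begin{equation}\label{poin}
\|(Sh)_j\|_q\le\|D_j^2h\|_q .
\end{equation}

\begin{prop}\label{lin}
Let $q\ge0$ be an integer. For each $\psi\in H^q$ of mean zero there is a unique $h\in H^{q+2}$ of mean zero with $\cL h=\psi$. It satisfies $\|D^2h\|_q\le C_q\|\psi\|_q$, with $C_q$ independent of $b$ and $t$.
\end{prop}
\begin{pf}
Existence and uniqueness follow from the Lax--Milgram theorem and elliptic regularity. For the estimate we may take $\psi$ smooth. We claim that a smooth $\varphi$ of mean zero with $\cL\varphi=\psi+\sum D_jE_j$ satisfies
\begin{equation}\label{energy}
\|D\varphi\|_q\le C_q(\|\psi\|_q+\|E\|_q).
\end{equation}
For $q=0$, multiply by $\varphi$ and integrate by parts. Then use (\ref{coef}) and the Poincar\'e inequality $\|\varphi\|_0\le C\|D\varphi\|_0$, which holds because $\nu_j\le C$. The general case follows by induction, since $\partial_l\varphi$ solves the same equation with data $\partial_l\psi$ and $\partial_lE-(\partial_la)D\varphi$.

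Applied to $h$, (\ref{energy}) gives $\|Dh\|_q\le C_q\|\psi\|_q$. Next,
\[
\cL(D_lh)=D_l\psi-\sum_{j,k}D_j\big((D_la_{jk})D_kh\big).
\]
By (\ref{coef}) the right side is $\sum D_jE_j$ with $\|E\|_q\le C_q\|\psi\|_q$. Now apply (\ref{energy}) to $D_lh$.
\end{pf}

\se{The local fibration}
By (\ref{lam}), each graph $y=c+Sh(x)$ in $W'$, with $c\in\mathbb R^n$ constant, is Lagrangian. On it $\nu_j\,dy_j=\sum_kQ_{jk}\,\nu_k\,dx_k$, where $Q=D^2h$. So by (\ref{Om}), $\Omega_t$ restricts to a constant multiple of
\[
\big(\det(I-\ii aQ)+\delta\cO\big)\,dx_1\wedge\cdots\wedge dx_n ,
\]
where functions in $\cO$ may now also depend on $Q$ in a bounded set. Let $-\Phi(x,y,Q)$ be the argument of the factor in brackets. There is $r_2>0$ such that, for $|y|,|Q|\le r_2$, this function is well defined,
\begin{equation}\label{phase}
\Phi={\rm Tr}\big(a(x,y)Q\big)+\sum\cO\,Q_{jk}Q_{j'k'}+\delta\cO ,
\end{equation}
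and $\partial\Phi/\partial Q$ is a positive definite quadratic form. In this range the graph is generalized special Lagrangian exactly when $\Phi(x,c+Sh,D^2h)$ is constant.

\begin{theorem}\label{local}
There are $r_3>0$ and functions $h_c$, $|c|<r_3$, with $|Sh_c|+|D^2h_c|\le C\delta$, such that the graphs
\[
L^c=\{y=c+Sh_c(x)\}
\]
are $\Pi$-invariant generalized special Lagrangian tori. The map $(x,c)\mapsto(x,c+Sh_c(x))$ is a diffeomorphism onto an open subset of $W'$ containing $\{|y|<r_3/2\}$.
\end{theorem}
\begin{pf}
Fix an integer $q>n/2$. Then $H^q$ is an algebra of H\"older continuous functions. Substitution into a function of class $\cO$ is a smooth map on a small ball of $H^q$, with uniform bounds on the map and its derivative. Give the mean zero functions in $H^{q+2}$ the norm $\|h\|=\|D^2h\|_q$. By (\ref{poin}) it controls $\|Sh\|_q$. Put
\[
R(c,h)=\Phi(x,c+Sh,D^2h)-\cL h .
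\]
We have $\cL h={\rm Tr}(a(x,0)Q)+\sum\nu_k(D_ja_{jk})(Sh)_k$, and $\nu_kD_ja_{jk}\in\delta\cO$ by (\ref{coef}). So by (\ref{phase}), $R$ is a function of $x$, $c$, $y=c+Sh$ and $Q$ of the form
\[
\delta\cO+\sum\cO\,y_lQ_{jk}+\sum\cO\,Q_{jk}Q_{j'k'} .
\]
For $|c|,\|h\|\le r_3$ with $r_3$ small, it follows that
\[
\|R(c,0)\|_q\le C\delta,\qquad \|\partial_hR\|\le C(\delta+r_3),\qquad \|\partial_cR\|_q\le C(\delta+\|h\|),
\]
with $C$ independent of $r_3$. Let $\bar R$ be the mean of $R$. By proposition \ref{lin}, if $r_3$ and then $t$ are small, the map
\[
h\mapsto-\cL^{-1}(R-\bar R)
\]
is a contraction of the ball $\|h\|\le r_3$ with factor $\frac12$. Its fixed point $h_c$ is the only element of the ball for which $\Phi$ is constant. It depends smoothly on $c$, and the three inequalities give $\|h_c\|\le C\delta$ and then $\|\partial_ch_c\|\le C\delta$. By elliptic regularity $h_c(x)$ is smooth in $(x,c)$. It is $\Pi$-invariant because $\Phi$ and the ball are.

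For each $x$, the map $c\mapsto c+Sh_c(x)$ is within $C\delta$ of the identity in $C^1$ on the cube $|c|<r_3$. It is therefore a diffeomorphism onto an open set containing the cube of half the size.
\end{pf}

We now label these tori by points of $\partial\Delta$.

\begin{lm}\label{label}
If $r_3$ is small, there is a homeomorphism $c\mapsto b(c)$ from $\{|c|<r_3\}$ onto an open subset of $\partial\Delta$ that contains all $b'\in\partial\Delta$ with $\|b'-b\|_b\le r$, for some $r>0$. It satisfies $\|b(c)-b\|_b\sim|c|$, and on $W'$
\begin{equation}\label{lamc}
\lambda_{b(c)}=\sum_j\nu_j^2(y_j-c_j)\,dx_j+\mbox{an exact form}.
\end{equation}
In particular $\lambda_{b(c)}$ is exact on $L^c$.
\end{lm}
\begin{pf}
Let $\Lambda=\{j:\kappa_j\ge\frac12\}$. If $\Lambda$ is empty, put $m_j=0$ for all $j$. Otherwise $P^{-1}\in\cO$, so $P$ and $w_0$ have no zeros on $W$, and we let $m_j$ be the winding number of $P$ along the $\theta_j$-circle. Since $dP\in\cM$, we have $|m_j|\le C\nu_j$. So the integers $m_j$ are bounded, and they vanish for $j\in\Lambda$.

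Given $c$, the equations
\begin{equation}\label{proj}
b_j'-b_j-(1-m_j)\,b_0'=\nu_j^2c_j
\end{equation}
define a line of points $b'\in M_{\mathbb R}$. Exactly one of them satisfies $\min_{i\in\Lambda\cup\{0\}}b_i'=0$, and we call it $b(c)$. It is given by
\[
b_0'=\max\big(\{0\}\cup\{-b_j-\nu_j^2c_j:j\in\Lambda\}\big)\le\delta^2|c| .
\]
The far $b_i'-b_i$ are fixed linear combinations of those with $i\le n$. Hence $\|b(c)-b\|_b\sim|c|$. For $i\notin\Lambda\cup\{0\}$ we have $b_i\ge\frac34\nu_i^2$. So when $\|b'-b\|_b\le\frac12$, the condition $\min_{i\in\Lambda\cup\{0\}}b_i'=0$ says precisely that $b'\in\partial\Delta$. This proves the claims about the map $b(c)$, whose inverse is given by (\ref{proj}).

Finally, let $b'=b(c)$. Then $\lambda_b-\lambda_{b'}=b_0'\,d\theta_0+\sum(b_j'-b_j)\,d\theta_j$. If $\Lambda$ is empty, $b_0'=0$. If not, $d\theta_0$ is smooth on $W$ and cohomologous to $\sum(m_j-1)\,d\theta_j$. In both cases $\lambda_b-\lambda_{b'}$ is cohomologous to $\sum\nu_j^2c_j\,d\theta_j$, hence to $\sum\nu_j^2c_j\,dx_j$. Now use (\ref{lam}).
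\end{pf}

\se{Uniqueness of the fibres}
Call a submanifold $L\subset X_t$ {\bf $\eta$-close to $b$} if
\[
\|\hat\mu-b\|_b\le\eta\ \mbox{ on } L,\qquad |d\mu_i(v)|\le\eta\,\nu_i|v|\ \mbox{ for all } v\in TL,\ 0\le i\le N .
\]
This condition does not refer to a vertex or to a numbering of the facets. The next lemma translates it into our coordinates.

\begin{lm}\label{dict}
There is $r>0$ such that every point of $X_t$ with $\|\hat\mu-b\|_b\le r$ lies in $W'/\Pi$. On $W'$, for unit tangent vectors $v$,
\[
\|\hat\mu-b\|_b+\delta\sim|y|+\delta,\qquad
\max_i\frac{|d\mu_i(v)|}{\nu_i}+\delta\sim\max_j|\nu_j\,dy_j(v)|+\delta .
\]
\end{lm}
\begin{pf}
If $\|\hat\mu-b\|_b$ is small, then $\mu_i\ge\hat\mu_i\ge d_0$ for far $i$, so $\mu\in\Delta'$. The identity
\[
\nu_j^2Y_j=(\hat\mu_j-b_j)-\hat\mu_0
\]
gives $|Y|\le2\|\hat\mu-b\|_b$, and the first claim follows.

By (\ref{change}), it suffices to prove the two comparisons with $Y$ and $f_j$ in place of $y$ and $\nu_j\,dy_j$. On $W$ we have $\mu_0\le C\delta^2$, so the smallest $\mu_i$ has $i\le n$. Thus
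\[
\hat\mu_0=\max\big(0,\max_j(-b_j-\nu_j^2Y_j)\big)\le\delta^2|Y| ,
\]
and the identity above gives $|\hat\mu_j-b_j|\le2\nu_j^2|Y|$. For the second comparison, use $\nu_jf_j=d\mu_j-d\mu_0$ together with
\[
d\mu_0=\sum_k(\delta^2\cO\,e_k+\delta\cO\,f_k),
\]
which follows from lemma \ref{key} and (\ref{rule}). This settles the indices $i\le n$. For far $i$ we have $\nu_i\sim1$, and $\mu_i-b_i$ is a fixed linear combination of $\mu_0$ and the $\mu_j-b_j=\nu_j^2Y_j+\mu_0$. So these indices obey the same upper bounds.
\end{pf}

\begin{theorem}\label{uniq}
There is $r_4>0$ with the following property. Let $L\subset X_t$ be a compact connected generalized special Lagrangian submanifold that is $r_4$-close to $b$. If $\lambda_{b(c)}$ is exact on $L$ for some $|c|<r_3$, then $L=L^c/\Pi$.
\end{theorem}
\begin{pf}
By lemma \ref{dict}, $L\subset W'/\Pi$. Let $\tilde L$ be a component of its preimage in $W'$. On $\tilde L$ the functions $y_j$ and the forms $\nu_j\,dy_j$ have size at most $C(r_4+\delta)$. Hence $x:\tilde L\to T^n$ is a local diffeomorphism, and we use $x$ as local coordinates. By (\ref{lamc}) there is a function $h$ on $\tilde L$ with $y=c+Sh$. If $r_4$ is small, then $|y|,|D^2h|\le r_2$.

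Pull $h_c$ back to $\tilde L$. Both $\Phi(x,c+Sh,D^2h)$ and $\Phi(x,c+Sh_c,D^2h_c)$ are constant. Subtracting, we find that $\varphi=h-h_c$ satisfies a linear equation
\[
\sum_{j,k}A_{jk}D_jD_k\varphi+\sum_jA_jD_j\varphi=\mbox{constant}.
\]
The matrix $(A_{jk})$ is an average of values of $\partial\Phi/\partial Q$, so it is positive definite. Evaluating at a maximum and at a minimum of $\varphi$ shows that the constant is zero. By Hopf's strong maximum principle $\varphi$ is constant. So $\tilde L=L^c$.
\end{pf}

\se{The monodromy representing fibration}
\begin{theorem}\label{main}
Let $B\subset\partial\Delta$ be open with $\bar B\cap\tilde\Gamma=\emptyset$. There are $t_0,C_0>0$ such that, for $0<|t|<t_0$, there are an open subset $U_t$ of the smooth part of $X_t$ and a locally trivial fibration $F_t:U_t\to B$ with the following properties.
\begin{enumerate}
\item[(i)] Each fibre $F_t^{-1}(b)$ is a generalized special Lagrangian torus on which $\lambda_b$ is exact. The map $F_t$ is a smooth torus bundle with respect to the local coordinates $c$ on $B$ given by lemma \ref{label}.
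\item[(ii)] $|F_t-\mu|\le C_0|t|^{1/(n+1)}$ on $U_t$, and $U_t$ contains every $z\in X_t$ for which $\mu(z)$ has distance more than $C_0|t|^{1/(n+1)}$ from $\partial\Delta\setminus B$.
\end{enumerate}
\end{theorem}
\begin{pf}
For each $b\in\bar B$ make the choices of section 2, and let $L_b=L^0/\Pi$. This is a torus, since $\Pi$ acts freely on $L^0\cong T^n$ by translations. By theorem \ref{local} and lemmas \ref{label} and \ref{dict}, it is generalized special Lagrangian, $\lambda_b$ is exact on it, and it is $C\epsilon$-close to $b$.

Let $b,b'\in\bar B$ with $\|b'-b\|_b\le r$, where $r$ is small. By lemma \ref{comp}, $L_{b'}$ is $(r+C\epsilon)$-close to $b$. By lemma \ref{label}, $b'=b(c)$ for some $c$. Hence theorem \ref{uniq} gives
\begin{equation}\label{match}
L_{b'}=L^c/\Pi,
\end{equation}
where $L^c$ belongs to the local fibration centered at $b$.

If $L_b$ and $L_{b'}$ share a point $z$, then by lemma \ref{comp} the scales of $b$, $\hat\mu(z)$ and $b'$ are comparable. Thus $\|b'-b\|_b\le C\epsilon$. By (\ref{match}) both tori belong to one local fibration, so $b=b'$. We may therefore define
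\[
U_t=\bigcup_{b\in B}L_b,\qquad F_t|_{L_b}=b .
\]
By (\ref{match}) and theorem \ref{local}, $U_t$ is open, and over a neighborhood of each $b\in B$ the map $F_t$ is the projection $(x,c)\mapsto c$ with $x\in T^n/\Pi$. The coordinates $c$ for different centers are smoothly compatible, because their compositions with $F_t$ are submersions with the same fibres. This proves (i).

The bound on $|F_t-\mu|$ follows from (\ref{min}) and the $C\epsilon$-closeness of $L_b$ to $b$. Now let $z$ be as in (ii). Choose a vertex for which all far $\mu_i(z)\ge2d_0$, and define $b\in M_{\mathbb R}$ by $b_i=\hat\mu_i(z)$ for $i\le n$. By (\ref{min}), $b$ lies on $\partial\Delta$ within $C\epsilon^2$ of $\mu(z)$. So $b\in B$ and $\|\hat\mu(z)-b\|_b\le C\epsilon^2$. By lemma \ref{dict} and theorem \ref{local}, $z$ lies on a torus $L^c/\Pi$ of the local fibration centered at $b$, with $|c|\le C\epsilon$. Then $b(c)$ is within $C\epsilon$ of $\mu(z)$, so it lies in $B$ if $C_0$ is large. By (\ref{match}), $z\in L_{b(c)}\subset U_t$.
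\end{pf}

{\bf Remark:} The set $B$ may be the complement of any closed neighborhood of $\tilde\Gamma$. When this neighborhood retracts to $\tilde\Gamma$, the fibration is monodromy representing in the sense of \cite{R1}. The phase of $L_b$ is the argument of the period $\int_{L_b}\Omega_t$, so it is locally constant in $b$.

\end{document}
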